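\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,latexsym,amsmath,amsfonts,amsthm}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the Nikishin property for high order\\ recurrence relations with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barrios Rolan\'{\i}a, Geronimo, and L\'opez Lagomasino proved that the polynomials generated by a $p+2$ term recurrence with constant real coefficients are multiple orthogonal with respect to a Nikishin system, provided that the finite critical points of the symbol are real and simple and all but one have the same sign. We give a short self-contained proof of their full theorem. The supports of the measures are found by counting the real zeros of one polynomial of degree at most $p+1$. The Nikishin structure and the location of the zeros then follow from Cauchy's formula and a single identity for symmetric polynomials. No Riemann surface, equilibrium measure, or vector continued fraction is needed.
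\end{abstract}

\vspace{0.5cm}

{\it A.M.S. Subject Classification.} Primary: 30E10, 42C05; Secondary: 41A20, 47B35.

\section{Introduction}

Fix complex numbers $a_0,\ldots,a_p$ with $a_p\neq 0$. Starting from $Q_0\equiv 1$ and $Q_n\equiv 0$ for $n<0$, generate monic polynomials by
\begin{equation}\label{rec}
\lambda Q_n(\lambda)=Q_{n+1}(\lambda)+a_0Q_n(\lambda)+\cdots+a_pQ_{n-p}(\lambda),\qquad n\geq 0 .
\end{equation}
Put $a_{-1}=1$, and $a_k=0$ if $k<-1$ or $k>p$. The Toeplitz matrix of the recurrence and its symbol are
\[
A=(a_{i-j})_{i,j\geq 0},\qquad a(z)=\frac1z+a_0+a_1z+\cdots+a_pz^p .
\]
To each $n\geq 0$ we attach the staircase multi-index with components
\[
n_j=\left\lfloor \frac{n+p-j}{p}\right\rfloor,\qquad j=1,\ldots,p,
\]
so that $n_1\geq\cdots\geq n_p$ and $n_1+\cdots+n_p=n$. List the roots of $a(z)=\lambda$, with multiplicities, in such a way that $0<|z_0(\lambda)|\leq\cdots\leq|z_p(\lambda)|$, and let
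\[
\Gamma_k=\{\lambda\in\C:\ |z_{k-1}(\lambda)|=|z_k(\lambda)|\},\qquad k=1,\ldots,p .
\]

Schmidt and Spitzer \cite{SS} showed that the zeros of $Q_n$ accumulate on $\Gamma_1$. The other sets $\Gamma_k$ appear in the vector equilibrium problem of Duits and Kuijlaars \cite{DK}. Kalyagin \cite{Kal} related banded Hessenberg operators to Hermite-Pad\'e approximation. Systems of measures of the kind introduced by Nikishin \cite{Nik} were found for recurrences with $a_0=\cdots=a_{p-1}=0$ in \cite{AKS}, and for certain periodic recurrences in \cite{DLL}. Our subject is the pair of theorems obtained for \eqref{rec} by Barrios Rolan\'{\i}a, Geronimo, and L\'opez Lagomasino \cite[Theorems 1.1 and 1.2]{BGL}.

The first one is preparatory. Regard $A$ as a bounded operator on $\ell^2$, with standard basis $\e_0,\e_1,\ldots$. For $j=1,\ldots,p$, define functions $g_j$ near $\infty$ and linear functionals $L_j$ on polynomials by
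\[
g_j(\lambda)=\big((\lambda I-A)^{-1}\e_{j-1},\e_0\big),\qquad
L_j(\lambda^\nu)=\big(A^\nu(\e_0+\cdots+\e_{j-1}),\e_0\big).
\]

\begin{teo}\label{teo:1}
For $j=1,\ldots,p$ and $n\geq 0$:
\begin{itemize}
\item[i)] $g_j=z_0^j$ in a neighborhood of $\infty$.
\item[ii)] $L_j(\lambda^\nu Q_n)=0$ for $\nu=0,\ldots,n_j-1$.
\item[iii)] $Q_nz_0^j-Q_{n-j}={\mathcal O}(\lambda^{-n_j-1})$ as $\lambda\to\infty$.
\item[iv)] $Q_{n-j}/Q_n\to z_0^j$ as $n\to\infty$, uniformly on compact subsets of $\overline{\C}\setminus\Gamma_1$.
\end{itemize}
\end{teo}

For the main theorem, set $r(z)=a(1/z)$ and
\[
q(z)=z^{p+1}r'(z)=z^{p+1}-a_1z^{p-1}-2a_2z^{p-2}-\cdots-pa_p .
\]
The hypothesis is that the zeros of $q$ can be numbered so that
\begin{equation}\label{hyp}
x_1<\cdots<x_p<0<x_{p+1}\qquad\mbox{or}\qquad x_{p+1}<0<x_p<\cdots<x_1 .
\end{equation}
Write $\lambda_k=r(x_k)$, and let $z_{j,-}$ be the boundary value of $z_j$ from the lower half plane. The generating measures are
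\[
d\rho_1(x)=\frac{\im z_{0,-}(x)}{\pi}\,dx\quad\mbox{on }\Gamma_1,\qquad
d\rho_j(x)=\frac{\im z_{j-1,-}(x)}{\pi(x-\lambda_j)}\,dx\quad\mbox{on }\Gamma_j,\quad j=2,\ldots,p .
\]
With the notation $\widehat\beta(\lambda)=\int(\lambda-x)^{-1}d\beta(x)$, define
\begin{equation}\label{nik}
\rho_{k,k}=\rho_k,\qquad d\rho_{j,k}(x)=(x-\lambda_{j+1})\,\widehat\rho_{j+1,k}(x)\,d\rho_j(x),\quad 1\leq j<k\leq p .
\end{equation}
The measures $\sigma_k=\rho_{1,k}$, $k=1,\ldots,p$, form the generalized Nikishin system ${\mathcal N}(\rho_1,\ldots,\rho_p)$ of \cite{BGL}.

\begin{teo}\label{teo:2}
Let $p\geq 2$, let $a_0,\ldots,a_p$ be real, and assume \eqref{hyp}. Then:
\begin{itemize}
\item[i)] $\Gamma_1$ is $[\lambda_1,\lambda_{p+1}]$ in the first case of \eqref{hyp} and $[\lambda_{p+1},\lambda_1]$ in the second. For $2\leq k\leq p$, the set $\Gamma_k$ is $[\lambda_k,+\infty)$ or $(-\infty,\lambda_k]$ according as $r$ has a local maximum or a local minimum at $x_k$.
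\item[ii)] There are absolutely continuous signed measures $\mu_1,\ldots,\mu_p$ on $\Gamma_1$ with $g_k=\widehat\mu_k$.
\item[iii)] The measures \eqref{nik} are well defined and have constant sign. For $j=1,\ldots,p$, we have $\mu_j=\sum_{k=1}^jc_{j,k}\sigma_k$, where the $c_{j,k}$ are real and $c_{j,j}=1$.
\item[iv)] For every $n\geq 0$,
\[
\int x^\nu Q_n(x)\,d\sigma_j(x)=0,\qquad \nu=0,\ldots,n_j-1,\quad j=1,\ldots,p,
\]
and $Q_n$ has $n$ simple zeros in the interior of $\Gamma_1$.
\end{itemize}
\end{teo}

The only proof of Theorem \ref{teo:2} known to us is the one in \cite{BGL}, and its hardest part is i). There the Riemann surface of $a$ is glued from sheets cut along the expected intervals. To show that the sheets are ordered by modulus, two systems of measures are compared, using results of \cite{DK} and several pages of \cite{DLL} whose adaptation is left to the reader. We replace all this by an elementary count: two distinct roots of equal modulus give a zero of an explicit polynomial, and the intermediate value theorem supplies as many real zeros of that polynomial as its degree allows (Lemma \ref{lem:rays}).

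The polynomial itself is not new. Beam and Warming \cite{BW} used it to compute limiting spectra. Forg\'acs and Tran \cite[Lemma 4]{FT} proved by another method that its zeros are real when all roots of $a(z)=\lambda$ are real and of one sign for some real $\lambda$. Up to a shift and a change of signs, this is the totally positive case, studied recently in \cite{Man}. It does not cover \eqref{hyp}, as Section \ref{sec:ex} shows. Our count uses the preimage of the real line under $a$, which is a net in the sense of Eremenko and Gabrielov \cite{EG}. Shapiro and \v{S}tampach \cite{SSt} applied nets, together with the maximum principle, to Toeplitz symbols. We do not use their criterion for real spectra, whose proof was withdrawn.

For ii) and iii) we keep the symmetric functions and the jump relation of \cite[Section 4]{BGL}, but obtain their properties with no induction over the sheets. The same jump relation, applied to the reciprocals of the large roots, locates the zeros of $Q_n$. That step adapts the familiar count of zeros of functions of the second kind \cite{GRS} to explicit functions, similar to those in \cite[Theorem 6.1]{BGL}. It makes the bound on zeros of linear forms in \cite[Lemma 5.1]{BGL} unnecessary. Theorem \ref{teo:1} is verified by standard matrix computations. None of the papers cited is needed in the proofs.

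\section{Proof of Theorem \ref{teo:1}}

Two standard facts about the roots will be used throughout. First, $a$ has a simple pole at $0$ and a pole of order $p$ at $\infty$, so
\begin{equation}\label{infty}
\lambda z_0(\lambda)\to 1,\qquad a_pz_j^p(\lambda)/\lambda\to 1,\quad j=1,\ldots,p,\qquad\mbox{as }\lambda\to\infty .
\end{equation}
Second, for $\lambda$ near a point outside $\Gamma_k$, a fixed circle separates $z_0,\ldots,z_{k-1}$ from $z_k,\ldots,z_p$. The power sums of either group are then contour integrals of $z^ma'(z)/(a(z)-\lambda)$, $m\in\mathbb{Z}$. Hence
\begin{equation}\label{holo}
\mbox{symmetric polynomials in $z_0,\ldots,z_{k-1}$, or in $z_k^{-1},\ldots,z_p^{-1}$, are holomorphic in $\C\setminus\Gamma_k$.}
\end{equation}

Let $|\lambda|$ be large. The row vector $\mathbf u=(z_0,z_0^2,\ldots)$ is in $\ell^2$, and $a(z_0)=\lambda$ gives $\mathbf u(\lambda I-A)=\e_0^t$. So $\mathbf u$ is the top row of $(\lambda I-A)^{-1}$, which is i).

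Induction on $n$ in \eqref{rec} gives $\e_0^tQ_n(A)=\e_n^t$. The matrix $A^\nu$ has only $\nu p$ subdiagonals, and $\nu<n_j$ means $\nu p\leq n-j$. Therefore
\begin{equation}\label{band}
\big(Q_n(A)A^\nu\e_{j-1},\e_0\big)=(A^\nu)_{n,j-1}=0,\qquad 0\leq\nu<n_j .
\end{equation}
Since $n_1\geq\cdots\geq n_j$, this proves ii).

The column $\mathbf y=(\lambda I-A)^{-1}\e_{j-1}$ is determined recursively by $y_0=z_0^j$ and $(\lambda I-A)\mathbf y=\e_{j-1}$. By \eqref{rec}, the sequence $Q_nz_0^j-Q_{n-j}$ satisfies these equations. Thus
\[
Q_nz_0^j-Q_{n-j}=y_n=\sum_{\nu\geq 0}(A^\nu)_{n,j-1}\,\lambda^{-\nu-1},
\]
and iii) follows from \eqref{band}.

Finally, for every $\lambda\in\C$ the recurrence is equivalent to
\begin{equation}\label{gen}
\sum_{n\geq 0}Q_n(\lambda)t^n=\frac1{t(a(t)-\lambda)}=\prod_{k=0}^p\frac1{1-t/z_k(\lambda)} .
\end{equation}
Replacing $t$ by $z_0t$, we see that $z_0^nQ_n$ is the sum of the first $n+1$ Taylor coefficients of $\prod_{k=1}^p(1-tz_0/z_k)^{-1}$. On a compact subset of $\overline\C\setminus\Gamma_1$ we have $|z_0/z_k|\leq c<1$ for $k\geq 1$. There $z_0^nQ_n$ tends uniformly to $\prod_{k=1}^p(1-z_0/z_k)^{-1}$, whose modulus is at least $2^{-p}$. Taking quotients gives iv). \hfill $\Box$

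\section{Proof of Theorem \ref{teo:2} i)}

From now on the hypotheses of Theorem \ref{teo:2} are in force. Replacing $a(z)$ by $-a(-z)$ changes the signs of $x_k$, $\lambda_k$, and $\Gamma_k$, and exchanges maxima with minima. So in this section we may assume the first case of \eqref{hyp}. The zeros $\xi_k=1/x_k$ of $a'$ are simple, and
\[
\xi_p<\cdots<\xi_1<0<\xi_{p+1} .
\]

Consider the set $a^{-1}(\R\cup\{\infty\})$, which contains the extended real line. Near a point where $a$ has local degree $d$, it consists of $2d$ arcs leaving that point at equal angles. It is therefore a finite graph on the sphere, with vertices $\xi_1,\ldots,\xi_{p+1},\infty$. Exactly one edge enters the upper half plane at each $\xi_k$, and it does so vertically. Exactly $p-1$ edge ends lie in the upper half plane at $\infty$, with directions $\arg z\to m\pi/p$, $m=1,\ldots,p-1$.

For $k=1,\ldots,p$, let $\gamma_k$ be the edge that enters the upper half plane at $\xi_k$, together with its finite end points. It cannot end at a negative $\xi_j$. Otherwise $\gamma_k$ and a segment of the negative axis would enclose a bounded domain whose closure avoids $0$, and the harmonic function $\im a$ would vanish on its boundary, hence identically. So $\gamma_1,\ldots,\gamma_p$ use up the $p$ remaining edge ends, one at $\xi_{p+1}$ and $p-1$ at $\infty$. In particular, these arcs are disjoint, and along them $\arg z$ passes from $\pi$ to the limits $0,\pi/p,\ldots,(p-1)\pi/p$, in some order. By the intermediate value theorem,
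\begin{equation}\label{cross}
\mbox{for $0<\theta<\pi$, at least $\lceil p\theta/\pi\rceil$ of the arcs $\gamma_k$ meet the ray $\arg z=\theta$.}
\end{equation}

\begin{lemma}\label{lem:rays}
If $u\neq v$, $|u|=|v|$, and $a(u)=a(v)$, then $v=\overline u$ and one of the two points lies on $\gamma_1\cup\cdots\cup\gamma_p$.
\end{lemma}

{\bf Proof.} Write $u=\tau e^{i\theta}$ and $v=\tau e^{-i\theta}$, with $\tau\in\C$ and $0<\theta<\pi$. Then $\tau$ is a zero of the polynomial
\[
F(t)=\frac{t}{2i}\left(a(te^{i\theta})-a(te^{-i\theta})\right)=\sum_{k=-1}^pa_k\sin(k\theta)\,t^{k+1},\qquad F(0)=-\sin\theta\neq 0 .
\]
At a point of $\gamma_k$ and at its conjugate, $a$ takes the same real value. So a point of $\gamma_k$ with argument $\theta$ has the form $te^{i\theta}$, where $t$ is a positive zero of $F$. A point with argument $\pi-\theta$ has the form $te^{-i\theta}$, where $t$ is a negative zero. By \eqref{cross}, we obtain in this way at least
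\[
\lceil s\rceil+\lceil p-s\rceil,\qquad s=p\theta/\pi,
\]
distinct zeros. If $s$ is not an integer, this number is $p+1\geq\deg F$. If $s$ is an integer, it is $p$, and then $\deg F\leq p$ because $\sin p\theta=0$. In both cases we have found all the zeros of $F$, and $\tau$ is one of them. \hfill $\Box$

\medskip

It remains to match the arcs with the sets $\Gamma_k$. For $z\neq 0$, let $N(z)$ and $M(z)$ count, with multiplicities, the roots $\zeta$ of $a(\zeta)=a(z)$ with $|\zeta|<|z|$ and with $|\zeta|=|z|$, respectively. The only possible multiple roots are the $\xi_k$, which are double and lie on the arcs. Hence, by Lemma \ref{lem:rays}, $M=2$ on the arcs, $M=1$ at all other real points, and
\begin{equation}\label{union}
\Gamma_k=\{a(z):\ z\in\gamma_1\cup\cdots\cup\gamma_p,\ N(z)=k-1\} .
\end{equation}

When $z$ moves slightly, a root strictly inside or strictly outside the circle stays so. Thus, for $z'$ near $z$,
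\[
N(z)\leq N(z')\leq N(z)+M(z)-M(z') .
\]
Consequently $N$ is constant on each $\gamma_k$. It is also constant on each of the open intervals into which $0,\xi_1,\ldots,\xi_{p+1}$ divide $\R$, and on an interval adjacent to $\xi_k$ it equals $N(\xi_k)$ or $N(\xi_k)+1$. By \eqref{infty}, $N=0$ near the origin. It follows that
\[
N(\xi_1)=N(\xi_{p+1})=0,\qquad N(\xi_{k+1})\leq N(\xi_k)+1,\quad k=1,\ldots,p-1 .
\]
On the other hand $\Gamma_p\neq\emptyset$, since otherwise $1/z_p$ would be a nonzero entire function tending to $0$ at $\infty$, by \eqref{holo} and \eqref{infty}. So \eqref{union} shows that one of $N(\xi_1),\ldots,N(\xi_p)$ equals $p-1$. This forces $N(\xi_k)=k-1$ for all $k\leq p$. Therefore
\[
\Gamma_k=a(\gamma_k),\qquad k=1,\ldots,p,
\]
the arc ending at $\xi_{p+1}$ is $\gamma_1$, and $\gamma_2,\ldots,\gamma_p$ go to $\infty$.

Along $\gamma_k$ the function $a$ is real, and $a'\neq 0$ except at the ends, so $a$ is strictly monotone. It starts at $\lambda_k$. As the arc leaves $\xi_k$ vertically, $a$ increases exactly when $a''(\xi_k)<0$, that is, when $x_k$ is a local maximum of $r$. This is the case for $k=1$, because $a(z)\to-\infty$ as $z\to 0^-$. Assertion i) follows. \hfill $\Box$

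\medskip

The proof also gives the following, in both cases of \eqref{hyp}.

\begin{lemma}\label{lem:pair}
For $x\in\Gamma_k$, the roots $z_{k-1}(x)$ and $z_k(x)$ are complex conjugates, and no other root has their modulus. They are real if and only if $x$ is an end point of $\Gamma_k$. In particular, $\Gamma_k\cap\Gamma_{k+1}=\emptyset$ for $k<p$.
\end{lemma}

\section{Proof of Theorem \ref{teo:2} ii)--iv)}

By i), the roots have distinct moduli in the lower half plane, so each $z_j$ is holomorphic there. Since no root is more than double, near any $x\in\R$ this branch is a convergent power series in $(\lambda-x)^{1/2}$. In particular, it extends continuously to $\R$. On the real line, $z_j$ will now mean $z_{j,-}$. We also write $w_j=1/z_j$.

\begin{lemma}\label{lem:cauchy}
Let $f$ be holomorphic in the lower half plane and continuous up to $\R$, except possibly at one point $x^*\in\R$, where $f={\mathcal O}(|\lambda-x^*|^{-1/2})$. If $f={\mathcal O}(|\lambda|^{-\alpha})$ at $\infty$ with $\alpha>0$, then
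\[
f(\lambda)=\frac1\pi\int_\R\frac{\im f(x)}{\lambda-x}\,dx,\qquad \im\lambda<0,
\]
and the integral converges absolutely. If $\alpha>1$, then also $\int_\R\im f(x)\,dx=0$.
\end{lemma}

{\bf Proof.} Integration around large half disks gives $\int_\R f(x)(\lambda-x)^{-1}dx=2\pi if(\lambda)$ and $\int_\R f(x)(\overline\lambda-x)^{-1}dx=0$. Subtract the conjugate of the second identity from the first. When $\alpha>1$, the same contours give $\int_\R f(x)\,dx=0$. \hfill $\Box$

\medskip

For a finite list $Y$ of numbers, the complete symmetric polynomials are defined by $\sum_{m\geq 0}h_m(Y)t^m=\prod_{y\in Y}(1-ty)^{-1}$, and $h_{-1}=0$.

\begin{lemma}\label{lem:jump}
Let $1\leq k\leq p$ and $m\geq 0$. On $\Gamma_k$,
\begin{align}
\im h_m(z_0,\ldots,z_{k-1})&=(\im z_{k-1})\,h_{m-1}(z_0,\ldots,z_k),\label{small}\\
\im h_m(w_k,\ldots,w_p)&=(\im w_k)\,h_{m-1}(w_{k-1},\ldots,w_p).\label{large}
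\end{align}
On $\R\setminus\Gamma_k$, both left hand sides vanish.
\end{lemma}

{\bf Proof.} If $Y$ is invariant under conjugation, then $h_m(Y)$ is real and
\begin{equation}\label{id}
\im h_m(Y,u)=(\im u)\,h_{m-1}(Y,u,\overline u),\qquad u\in\C,
\end{equation}
because $(1-tu)^{-1}-(1-t\overline u)^{-1}=t(u-\overline u)(1-tu)^{-1}(1-t\overline u)^{-1}$. For real $\lambda$, conjugation permutes the roots and preserves their moduli. Off $\Gamma_k$, the lists $(z_0,\ldots,z_{k-1})$ and $(w_k,\ldots,w_p)$ are therefore invariant. On $\Gamma_k$, Lemma \ref{lem:pair} allows us to apply \eqref{id} with $Y=(z_0,\ldots,z_{k-2})$, $u=z_{k-1}$, and with $Y=(w_{k+1},\ldots,w_p)$, $u=w_k$. \hfill $\Box$

\medskip

{\bf Proof of ii).} Let $d\mu_k=\pi^{-1}\im(z_0^k)\,dx$ on $\Gamma_1$. Since $z_0$ is real on $\R\setminus\Gamma_1$, Lemma \ref{lem:cauchy} gives $z_0^k=\widehat\mu_k$ in the lower half plane, and hence in $\C\setminus\Gamma_1$. Now use Theorem \ref{teo:1} i). \hfill $\Box$

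\medskip

{\bf Proof of iii).} Fix $k\in\{1,\ldots,p\}$. With $b_0=0$, $b_k=1$, and real numbers $b_1,\ldots,b_{k-1}$ to be chosen, set
\[
f_j=b_{j-1}+\sum_{l=j}^k b_l\,h_{l-j+1}(z_0,\ldots,z_{j-1}),\qquad j=1,\ldots,k+1 .
\]
Thus $f_1=\sum_{l=1}^kb_lz_0^l$ and $f_{k+1}=1$. By Lemma \ref{lem:jump}, for $j\leq k$,
\begin{equation}\label{fj}
\im f_j=(\im z_{j-1})f_{j+1}\quad\mbox{on }\Gamma_j,\qquad \im f_j=0\quad\mbox{on }\R\setminus\Gamma_j .
\end{equation}
In particular, $f_j$ is real at the end point $\lambda_j$. For $j=k,k-1,\ldots,2$ in turn, choose $b_{j-1}$ so that $f_j(\lambda_j)=0$.

Let $2\leq j\leq k$. As a polynomial in the roots, $f_j$ has degree at most $p-1$. Hence $f_j/(\lambda-\lambda_j)$ is ${\mathcal O}(|\lambda|^{-1/p})$ at $\infty$, by \eqref{infty}, and it is ${\mathcal O}(|\lambda-\lambda_j|^{-1/2})$ at $\lambda_j$. Lemma \ref{lem:cauchy} and \eqref{fj} give
\[
f_j(\lambda)=(\lambda-\lambda_j)\int_{\Gamma_j}\frac{f_{j+1}(x)\,d\rho_j(x)}{\lambda-x} .
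\]
By continuity, this holds also for $\lambda\in\Gamma_{j-1}\subset\R\setminus\Gamma_j$. Comparing with \eqref{nik}, we find successively for $j=k,k-1,\ldots,1$ that $\rho_{j,k}$ is well defined and $d\rho_{j,k}=f_{j+1}\,d\rho_j$. For $j=1$ this reads
\begin{equation}\label{tri}
d\sigma_k=f_2\,d\rho_1=\frac{\im f_1}{\pi}\,dx=d\mu_k+\sum_{l=1}^{k-1}b_l\,d\mu_l .
\end{equation}
As $k$ varies, these relations form a real triangular system with unit diagonal. Its inverse provides the $c_{j,k}$.

By Lemma \ref{lem:pair}, the continuous function $\im z_{j-1}$ has no zero in the interior of $\Gamma_j$, so $\rho_j$ has constant sign. The operation \eqref{nik} preserves this property, because $\Gamma_j$ and $\Gamma_{j+1}$ are disjoint intervals. \hfill $\Box$

\medskip

{\bf Proof of the orthogonality relations in iv).} Expanding $g_j=\widehat\mu_j$ at $\infty$ gives $\int x^\nu d\mu_j=(A^\nu\e_{j-1},\e_0)$ for all $\nu\geq 0$. So \eqref{band} says that $\int x^\nu Q_n\,d\mu_j=0$ for $\nu<n_j$. By \eqref{tri} and $n_1\geq\cdots\geq n_j$, the same holds for $\sigma_j$. \hfill $\Box$

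\section{Location of zeros}

We now prove the last assertion of Theorem \ref{teo:2}. Fix $n$ and put
\[
H_k=h_{n+k}(w_k,\ldots,w_p),\qquad d_k=n_1+\cdots+n_{p-k},\qquad k=0,\ldots,p .
\]
Then $H_0=Q_n$ by \eqref{gen}, $d_0=n$, and $d_p=0$. For $k\geq 1$, the function $H_k$ is holomorphic in $\C\setminus\Gamma_k$ by \eqref{holo}, and
\begin{equation}\label{decay}
H_k={\mathcal O}\big(|\lambda|^{-(n+k)/p}\big)\quad\mbox{at }\infty,\qquad d_{k-1}-d_k=n_{p-k+1}\leq\frac{n+k-1}{p} .
\end{equation}
By Lemma \ref{lem:jump},
\begin{equation}\label{Hk}
\im H_k=(\im w_k)H_{k-1}\quad\mbox{on }\Gamma_k,\qquad \im H_k=0\quad\mbox{on }\R\setminus\Gamma_k .
\end{equation}

\begin{lemma}\label{lem:zeros}
For $k=0,\ldots,p$, the function $H_k$ is not identically zero and has at least $d_k$ distinct zeros in the interior of $\Gamma_{k+1}$ (where $\Gamma_{p+1}=\emptyset$).
\end{lemma}

{\bf Proof.} This is clear for $H_p=w_p^{n+p}$. Assume it for some $k\geq 1$, and let $W$ be the monic polynomial of degree $d_k$ that vanishes at $d_k$ of these zeros. Since $\Gamma_k\cap\Gamma_{k+1}=\emptyset$, the polynomial $W$ has no zero on $\Gamma_k$, and $H_k/W$ is holomorphic in $\C\setminus\Gamma_k$.

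On $\Gamma_k$ the function $H_{k-1}$ is real and continuous. It does not vanish identically there, for then \eqref{Hk} and Lemma \ref{lem:cauchy} would give $H_k\equiv 0$. Suppose that it has fewer than $d_{k-1}$ distinct zeros in the interior of $\Gamma_k$. Let $V$ be the monic polynomial with a simple zero at each of those where $H_{k-1}$ changes sign. Then $\deg V\leq d_{k-1}-1$, so $VH_k/W={\mathcal O}(|\lambda|^{-1-1/p})$ by \eqref{decay}. Lemma \ref{lem:cauchy} and \eqref{Hk} give
\[
0=\int_\R\im\frac{VH_k}{W}\,dx=\int_{\Gamma_k}\frac{\im w_k}{W}\,VH_{k-1}\,dx .
\]
But $(\im w_k)/W$ has no zero in the interior of $\Gamma_k$, by Lemma \ref{lem:pair}, while $VH_{k-1}$ has constant sign there and is not identically zero. This contradiction proves the statement for $k-1$. \hfill $\Box$

\medskip

For $k=0$, the lemma gives $n$ distinct zeros of $Q_n$ in the interior of $\Gamma_1$. As $\deg Q_n=n$, the proof of Theorem \ref{teo:2} is complete.

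\section{An example}\label{sec:ex}

The following example, which is not needed for the proofs, shows that Theorem \ref{teo:2} cannot be reduced by a shift to symbols with only real zeros. Take $p=4$, $a_0=0$, and
\[
(x_1,\ldots,x_5)=(-2-\varepsilon,\,-2+\varepsilon,\,-1-\varepsilon,\,-1+\varepsilon,\,6).
\]
These numbers add up to zero, so they are the zeros of $q$ for a unique choice of $a_1,\ldots,a_4$. At $\varepsilon=0$ we get
\[
r(z)=z+\frac{23}{z}+\frac{33}{z^2}+\frac{68}{3z^3}+\frac{6}{z^4},\qquad
r(-2)=-\frac{185}{24}<r(-1)=-\frac{184}{24}<0<r(6).
\]
For small $\varepsilon>0$, therefore, \eqref{hyp} holds with $\lambda_1<\lambda_4$ and $\lambda_3<\lambda_5$. The interiors of $\Gamma_4=(-\infty,\lambda_4]$, $\Gamma_1=[\lambda_1,\lambda_5]$, and $\Gamma_3=[\lambda_3,+\infty)$ then cover $\R$. By Lemma \ref{lem:pair}, the equation $a(z)=\lambda$ has nonreal roots for every real $\lambda$.

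\end{document}
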